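# Fragile cycles from a line and a helix

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bonatti and Díaz constructed a codimension one family of diffeomorphisms of $S^2\times S^1$ with heterodimensional cycles that cannot be made robust. We give a short proof of their theorem, based on one explicit involution and one mean value estimate. The example is supported in a ball. The theorem therefore holds on every closed 3-manifold, which answers a question of theirs.

## 1. Introduction

The *s-index* of a hyperbolic saddle is the dimension of its stable manifold. Saddles $p,q$ of different s-indices form a *heterodimensional cycle* if $W^u(p)$ meets $W^s(q)$ and $W^u(q)$ meets $W^s(p)$. A saddle is *isolated* if its chain recurrence class is its orbit. A cycle is *fragile* if no $C^1$-nearby diffeomorphism has a $C^1$-robust cycle between hyperbolic basic sets containing the continuations of $p$ and $q$.

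**Theorem.** *Let $M$ be any closed 3-manifold. There are an open set $\mathcal U\subset \mathrm{Diff}^1(M)$ and a nonempty codimension one $C^1$ submanifold $\Sigma\subset\mathcal U$ with the following properties. Every $g\in\mathcal U$ has hyperbolic fixed saddles $p_g,q_g$ of s-indices $2$ and $1$, depending continuously on $g$, and:*

1. *for $g\in\Sigma$, the saddles $p_g$ and $q_g$ form a heterodimensional cycle;*
2. *$\mathcal U\setminus\Sigma$ is the union of two connected open sets $\mathcal U^+$ and $\mathcal U^-$; the saddle $p_g$ is isolated for $g\in\mathcal U^+$, and $q_g$ is isolated for $g\in\mathcal U^-$.*

*The same holds after intersecting these sets with $\mathrm{Diff}^r(M)$, $1\le r\le\infty$.*

In particular, the cycles in $\Sigma$ are fragile (Section 6).

**Previous work.** For $M=S^2\times S^1$ this is the main theorem of Bonatti and Díaz [1, Theorem 1], and I know of no other proof. They deduce that fragile cycles exist in all dimensions above three, and ask whether they exist on every 3-manifold [1, Question 1]. Bonatti, Díaz and Kiriki [2] showed that a fragile cycle whose indices differ by one must be "twisted". Li and Turaev [3] showed that the corresponding nondegenerate cycles cannot be stabilized within a small neighbourhood of the cycle. Their result is local and does not imply the theorem.

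The proof in [1] performs surgery on a Morse–Smale flow adapted to a Heegaard splitting of $S^3$, using a gluing map specified by geometric conditions. It then follows under perturbation four normally hyperbolic arcs, their invariant surfaces, two central bundles, and the cusped regions bounded by these surfaces.

**What is new.** We keep the basic mechanism of [1]: at each saddle, one half of the two-dimensional invariant manifold escapes to a sink or a source. This mechanism was developed further in [4], and our Lemma 2 is an elementary relative of the escape lemma in [4, §2.4]. However, we need none of the objects listed above. A formula replaces the surgery and also makes the two halves of the proof symmetric. Under perturbation we only have to compare two curves. The extension to all 3-manifolds costs nothing.

The picture, in coordinates $(t,w)\in\mathbb R\times\mathbb C$, is as follows. A fundamental domain of $W^s(q)$ lies on the line $w=0$. A fundamental domain of $W^u(p)$ is one turn of the helix $w=e^{it}-1$, which meets the line once and otherwise lies to its left. Points to the left of the line go to a sink. If the helix is pushed left, it therefore escapes entirely, and $p$ is isolated. If it is pushed right, the same happens to the line in reversed time, and $q$ is isolated.

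## 2. Standard facts

Sinks and sources are hyperbolic, and "$g$ near $f$" refers to the $C^1$ topology. We use two standard facts.

**(B)** A compact set covered by basins of sinks of $f$ has a neighbourhood that is covered by basins of sinks of every $g$ near $f$.

**(W)** *Stable manifold theorem with parameters* [5, 6]. A hyperbolic fixed point $q$ of $f$ has a continuation $q_g$. A compact disc $\Gamma\subset W^s(q)$ containing $q$ continues to embeddings $\gamma_g:\Gamma\to W^s(q_g)$, where $\gamma_f$ is the inclusion, $\gamma_g(q)=q_g$, and $(g,m)\mapsto\gamma_g(m)$ is $C^1$. The same holds for $W^u$. In particular, transverse heteroclinic intersections persist.

The parameter in (W) may be $g\in\mathrm{Diff}^1(M)$ itself. Indeed, the usual proof applies the implicit function theorem to the equations $m_{n+1}=g(m_n)$ on bounded sequences in a chart. The map $(g,(m_n))\mapsto(g(m_n))$ is $C^1$, since it is linear in $g$ and each $Dg$ is uniformly continuous.

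We also need the following well-known criterion, stated without proof in [1].

**Lemma 1.** *Let $p$ be a hyperbolic fixed saddle of $g$. If every point of $W^u(p)\setminus\{p\}$ is attracted to a sink, then $p$ is isolated.*

*Proof.* Suppose the class of $p$ contains a point $z\ne p$. Take a small closed ball $V$ about $p$, with $z\notin V$, such that every backward orbit contained in $V$ lies in $W^u(p)$. Take an $\varepsilon$-pseudo-orbit from $p$ through $z$ back to $p$, and extend it into the past by the constant $p$. Let $m_\varepsilon$ be its first point outside $V$, and let $m$ be a limit point of $m_\varepsilon$ as $\varepsilon\to0$.

Then $m\neq p$ and $g^{-n}(m)\in V$ for all $n\ge1$. Hence $m\in W^u(p)\setminus\{p\}$, and $m$ is attracted to a sink. Sufficiently fine pseudo-orbits starting near $m$ follow its orbit into a small trapping neighbourhood of that sink. They never visit $p$, a contradiction. ∎

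## 3. The example

Let $N=\mathbb R\times\widehat{\mathbb C}$, where $\widehat{\mathbb C}$ is the Riemann sphere, and write its points as $(t,w)$ with $w=x+iy$. Identify $N$ with a punctured open ball in $M$. Put

$$
\iota(t,w)=\bigl(-t,\ e^{-it}(w+1)-1\bigr),\qquad A(x+iy)=2x+4iy,\qquad S=\{x+iy:\ x\le|y|\}.
$$

The map $\iota$ is a smooth involution of $N$. It exchanges the line $w=0$ with the helix $w=e^{it}-1$. The sector $S$ consists of $0$ and the points with $|\arg w|\ge\pi/4$, where $\arg w\in(-\pi,\pi]$.

### A reversible map

Choose three smooth functions:

- $\kappa:\mathbb C\to[1,2]$, equal to $2$ for $|w|\le8$ and to $1$ near $\infty$;
- $a:[-\pi,\infty)\to[0,1]$, equal to $1$ on $[-1,6]$ and to $0$ near $-\pi$ and for large $t$;
- a diffeomorphism $\phi:[-\pi,\infty)\to[\pi,\infty)$, equal to $t+2\pi$ near $-\pi$ and to $t$ for large $t$, whose fixed points in $[-\pi,6]$ are exactly $4$ and $5$, with $\phi'(4)<1<\phi'(5)$.

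The vector field $(\log 2)(x\,\partial_x+\kappa\, y\,\partial_y)$ generates a smooth flow $Q^\theta$ on $\widehat{\mathbb C}$ with a sink at $\infty$. We have $|Q^1w|\ge2|w|$ everywhere, and $Q^1w=Aw$ for $|w|\le2$. The sector $S$ is forward invariant, because the flow preserves the sign of $x$ and does not decrease $|y/x|$.

Set $\Phi(t,w)=(\phi(t),Q^{a(t)}w)$ and define

$$
F=\Phi\ \text{ on }\{t\ge-\pi\},\qquad F=\iota\,\Phi^{-1}\iota\ \text{ on }\{t\le-\pi\}.
$$

The two pieces are diffeomorphisms onto $\{t\ge\pi\}$ and $\{t\le\pi\}$. Near $t=-\pi$ both are the translation $(t,w)\mapsto(t+2\pi,w)$, since $e^{2\pi i}=1$. So $F$ is a compactly supported smooth diffeomorphism of $N$, and $\iota F\iota=F^{-1}$. By construction it has two properties.

> **(P1)** It sends $(t,0)$ to $(\phi(t),0)$ for $t\ge-\pi$, and $(t,w)$ to $(\phi(t),Aw)$ for $-1\le t\le6$, $|w|\le2$.
>
> **(P2)** It has a sink at $(4,\infty)$, which attracts every $(t,w)$ with $-\pi\le t<5$, $w\in S$ and $0<|w|\le5$.

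By (P1), $q=(4,0)$ is a saddle of s-index $1$ and $(5,0)$ is a source. By reversibility, $p=\iota(q)$ is a saddle of s-index $2$ and $\iota(5,0)$ is a sink.

### Closing the cycle

It remains to connect $q$ to $p$ without disturbing these properties. Let

$$
H=[\pi,\infty)\times(S\cup\{\infty\}),\qquad K=\{(t,w):|w+1|\le9\}\cup H\cup\iota(H).
$$

The set $K$ is closed in $N$ and $\iota$-invariant. It contains all the orbit segments involved in (P1) and (P2), and the sink $(4,\infty)$.

The segment $\sigma=[0,4]\times\{9\}$ avoids $K$, and $\iota$ fixes its endpoint $(0,9)$. So $\sigma\cup\iota(\sigma)$ joins $m=(4,9)$ to $\iota(m)$ in the open set $N\setminus K$. Let $\Delta=\{4\}\times\{|w|<10\}$, a disc through $m$. Push $m$ along this path, and then rotate a small ball about $\iota(m)$ if necessary. This gives a smooth diffeomorphism $k$, compactly supported in $N\setminus K$, such that $k(\Delta)$ and $\iota(\Delta)$ meet transversally at $\iota(m)$. Our example is

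$$
f=k\circ F,
$$

extended by the identity to $M$.

For $n\ge1$, the discs $F^{-n}(\Delta)\subset\{4\}\times\{|w|\le5\}$ lie in $K$ and shrink to $q$. Therefore $f^{-n}(k\Delta)=F^{-n}(\Delta)$ and $f^n(\iota\Delta)=\iota F^{-n}(\Delta)$. Thus $k(\Delta)\subset W^u(q)$ and $\iota(\Delta)\subset W^s(p)$ for $f$. By transversality,

$$
W^u(q_g)\cap W^s(p_g)\ne\emptyset\quad\text{for all $g$ near $f$.}\tag{1}
$$

Both $k$ and $\iota k^{-1}\iota$ are the identity near $K$. Hence both $f=kF$ and $\iota f^{-1}\iota=F\circ(\iota k^{-1}\iota)$ satisfy (P1) and (P2). In other words:

> **Symmetry.** (P1) and (P2) hold for $f$ in the coordinates $(t,w)$, and for $f^{-1}$ in the coordinates $\iota(t,w)$.

Apart from (1), this is all we use about $f$.

## 4. When a saddle is isolated

The segment $\Gamma=[-\pi,\tfrac92]\times\{0\}$ lies in $W^s(q)$, and the helical arc $\iota(\Gamma)$ lies in $W^u(p)$. Apply (W) to slightly longer arcs. For $g$ near $f$ we obtain graphs

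$$
\Gamma^s_g=\{(t,s_g(t)):-\pi\le t\le\tfrac92\}\subset W^s(q_g),\qquad
\Gamma^u_g=\{(t,u_g(t)):-\tfrac92\le t\le\pi\}\subset W^u(p_g)
$$

through $q_g$ and $p_g$. Here $s_g(t)$ and $u_g(t)$ are $C^1$ in $(g,t)$, with $s_f=0$ and $u_f(t)=e^{it}-1$. We have $g(\Gamma^s_g)\subset\Gamma^s_g$ and $g^{-1}(\Gamma^u_g)\subset\Gamma^u_g$, because for $g=f$ these arcs are mapped into their interiors. Let $I=[-1,\frac92]$.

**Lemma 2.** *For all $g$ near $f$, every point $(t,w)$ with $t\in I$, $w-s_g(t)\in S$ and $0<|w-s_g(t)|\le1$ is attracted to a sink.*

*Proof.* Put $\xi(t,w)=w-s_g(t)$ and $B=I\times\{|w|\le2\}$. For $g$ near $f$ we have $|s_g|<1$ and $g(B)\subset I\times\mathbb C$. On $B$, the function $\xi\circ g$ vanishes along $\Gamma^s_g$, and by (P1) its derivative in $w$ is within $\frac12$ of $A$. The mean value inequality on the segment from $(t,s_g(t))$ to $(t,w)$ gives

$$
|\xi\circ g-A\xi|\le\tfrac12|\xi|\quad\text{on }B.\tag{2}
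$$

Consider a point as in the statement; it lies in $B$. Since $2|\xi|\le|A\xi|\le4|\xi|$, inequality (2) gives

$$
\tfrac32|\xi|\le|\xi\circ g|\le5|\xi|.
$$

It also shows that the angle between $\xi\circ g$ and $A\xi$ is at most $\arcsin\frac14<15^\circ$. As $\xi\in S$, we have $|\arg A\xi|\ge\arctan2>60^\circ$. Hence $\xi\circ g\in S$.

Iterating, the orbit reaches a point with $t\in I$, $\xi\in S$ and $1\le|\xi|\le5$. This point is within $\sup|s_g|$ of the compact set $I\times\{w\in S:1\le|w|\le5\}$, which does not depend on $g$. Now apply (P2) and (B). ∎

Let $J=[-\frac13,\frac13]$, and put $d_g=u_g-s_g$ on $J$.

**Lemma 3.** *For all $g$ near $f$:*

*(i) if $d_g(t)\in S\setminus\{0\}$ for all $t\in J$, then $p_g$ is isolated;*

*(ii) if $-e^{-it}d_g(t)\in S\setminus\{0\}$ for all $t\in J$, then $q_g$ is isolated.*

*Proof.* (i) Every orbit in $W^u(p_g)\setminus\{p_g\}$ meets the fundamental domain $E_g=\overline{\Gamma^u_g\setminus g^{-1}(\Gamma^u_g)}$. This set consists of two arcs that depend continuously on $g$. For $g=f$ they are:

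- the arc $\iota\bigl([\phi(\frac92),\frac92]\times\{0\}\bigr)$, which is attracted to the sink $\iota(5,0)$;
- the turn $\{(t,e^{it}-1):|t|\le\pi\}$ of the helix. Since $\operatorname{Re}(e^{it}-1)\le0$, (P2) shows that all its points with $t\neq0$ are attracted to $(4,\infty)$.

By (B), the part of $E_g$ with $|t|\ge\frac13$ is attracted to sinks for $g$ near $f$. On the remaining part, $w-s_g(t)=d_g(t)$ has modulus at most $1$, so Lemma 2 applies. By Lemma 1, $p_g$ is isolated.

(ii) By Symmetry, we may apply (i) to $g^{-1}$ in the coordinates $\iota(t,w)$. The two saddles exchange roles, and so do the two graphs. The new difference of the graphs, at the new coordinate $-t$, is $e^{-it}(s_g(t)-u_g(t))=-e^{-it}d_g(t)$. Finally, $g$ and $g^{-1}$ have the same chain recurrence classes. ∎

## 5. Proof of the theorem

On $J$ we have $d_f(t)=e^{it}-1$ and $|t|\le\frac13<\frac\pi8$. So for $g$ near $f$, the derivative $d_g'$ makes an angle less than $\pi/8$ with $i$, and $\operatorname{Im}d_g$ has a unique zero $t_g$ in $J$. Define

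$$
\tau(g)=-d_g(t_g)\in\mathbb R .
$$

Then $\tau(f)=0$, and $\tau$ is $C^1$ by the implicit function theorem. For $t\in J$,

$$
d_g(t)=-\tau(g)+\int_{t_g}^t d_g',
$$

and the integral is either zero or within angle $\pi/8$ of the imaginary axis. There are three cases.

- **$\tau(g)=0$.** Then $\Gamma^u_g$ meets $\Gamma^s_g$. Together with (1), this gives a heterodimensional cycle.
- **$\tau(g)>0$.** Then $d_g(t)\ne0$ and $|\arg d_g(t)|\ge3\pi/8$ on $J$. By Lemma 3(i), $p_g$ is isolated.
- **$\tau(g)<0$.** Then $d_g(t)\ne0$ and $|\arg(-d_g(t))|\ge3\pi/8$ on $J$, so $|\arg(-e^{-it}d_g(t))|\ge\pi/4$. By Lemma 3(ii), $q_g$ is isolated.

It remains to check that $\tau$ can be used as a coordinate. Let $X$ be a smooth vector field supported in $\{|t|<1\}$ and equal to $-\partial_x$ near $(0,0)$. Let $T_\mu$ be its flow and put $g_\mu=T_\mu\circ f$. The arcs $f(\Gamma)$ and $f^{-1}(\iota\Gamma)$ lie in $\{|t|\ge\pi\}$, where $T_\mu$ is the identity. Hence, for small $\mu$,

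$$
\Gamma^s_{g_\mu}=\Gamma,\qquad \Gamma^u_{g_\mu}=T_\mu(\iota\Gamma),\qquad\text{and so}\qquad \tau(g_\mu)=\mu .
$$

Parametrize the diffeomorphisms near $f$ by small $C^1$ vector fields, using the usual chart $v\mapsto\exp(v)\circ f$ given by a smooth Riemannian metric. Let $\ell=D\tau(0)$, so that $\ell(X)=1$. The map

$$
v\longmapsto v+\bigl(\tau(v)-\ell(v)\bigr)X
$$

has derivative the identity at $0$. It therefore defines a $C^1$ chart, in which $\tau$ becomes the linear functional $\ell$. Take for $\mathcal U$ a small ball about $0$ in this chart. Then $\Sigma=\mathcal U\cap\{\tau=0\}$ is a hyperplane section, and $\mathcal U^\pm=\mathcal U\cap\{\pm\tau>0\}$ are convex, hence connected.

The change of chart and its inverse only add multiples of the smooth field $X$. So the same description holds in $\mathrm{Diff}^r(M)$ for every $r$. ∎

## 6. Fragility

**Corollary.** *The cycles in $\Sigma$ are fragile. Every closed manifold of dimension $n\ge3$ carries a smooth diffeomorphism with a fragile cycle.*

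*Proof.* A robust cycle between basic sets containing the two saddles would put $p_g$ and $q_g$ in the same chain recurrence class for a nonempty open set of $g$. This is impossible in $\mathcal U$, because $\mathcal U\setminus\Sigma$ is dense in $\mathcal U$. This proves the first assertion and the case $n=3$.

For $n>3$ we use a normally contracting embedding, as in [1, Corollary 2]. Take our example $f$ on $S^3$. It preserves orientation, so it is isotopic to the identity [7]. Hence, for any small $\lambda>0$, there is a compactly supported diffeomorphism $\hat f$ of $S^3\times\mathbb R^{n-3}$ equal to $f\times\lambda\,\mathrm{id}$ near $S^3\times\{0\}$. Embed $S^3\times\mathbb R^{n-3}$ in a ball of the given manifold and extend $\hat f$ by the identity.

Normally hyperbolic manifolds persist [8]. So every $g$ near $\hat f$ has an attracting invariant $C^1$ sphere on which it is conjugate to some $\bar g\in\mathcal U$. If $g$ is Kupka–Smale, it has no heterodimensional cycle between saddles, so $\bar g\notin\Sigma$. Fine pseudo-orbits starting on the sphere stay near it and project to fine pseudo-orbits in it. Thus $p_g$ and $q_g$ lie in different chain recurrence classes of $g$. Since Kupka–Smale diffeomorphisms are dense, the cycle of $\hat f$ is fragile. ∎
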